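\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\add}{\mathbf{add}}
\newcommand{\cov}{\mathbf{cov}}
\newcommand{\unif}{\mathbf{unif}}
\newcommand{\cof}{\mathbf{cof}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Closed measure zero sets and Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bartoszy\'nski and Shelah that
$\add(\E,\N)=\cov(\M)$ and $\cof(\E,\N)=\unif(\M)$, and hence that the
$\sigma$-ideal $\E$ generated by closed measure zero sets has the same
additivity and cofinality as the meager ideal. The infinitely equal real
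that the proof requires is read off the Walsh coefficients of a square
integrable function which is infinite on a given null set.
\end{abstract}

\section{Introduction}

We work with three $\sigma$-ideals on $2^\omega$: the meager ideal $\M$,
the null ideal $\N$, and the ideal $\E$ of all sets that can be covered by
an increasing sequence of closed null sets. For ideals
$\mathcal I\subseteq\mathcal J$ put
\begin{enumerate}
\item $\add(\mathcal I,\mathcal J)=\min\{|\mathcal A| :
  \mathcal A\subseteq\mathcal I,\ \bigcup\mathcal A\notin\mathcal J\}$,
\item $\cof(\mathcal I,\mathcal J)=\min\{|\mathcal B| :
  \mathcal B\subseteq\mathcal J,\
  \forall A\in\mathcal I\ \exists B\in\mathcal B\ A\subseteq B\}$.
\end{enumerate}
When $\mathcal I=\mathcal J$ we write $\add(\mathcal J)$ and
$\cof(\mathcal J)$. As usual, $\cov(\M)$ is the least number of meager sets
covering $2^\omega$, and $\unif(\M)$ is the least size of a nonmeager set.

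Bartoszy\'nski and Shelah \cite[Theorem 3.1]{BS} proved that
\[
\add(\E,\N)=\cov(\M),\qquad \cof(\E,\N)=\unif(\M),
\]
and, as a consequence, that $\add(\E)=\add(\M)$ and $\cof(\E)=\cof(\M)$.
We reprove the first two equalities in section 3 and the other two in
section 4.

The difficulty lies in the inequalities $\add(\E,\N)\le\cov(\M)$ and
$\cof(\E,\N)\ge\unif(\M)$. The proof in \cite{BS} (see also
\cite[Section 2.6]{BJ}) first establishes $\add(\E,\N)\le\mathfrak d$.
This bound yields interval partitions adapted to a given family of closed
sets. A null set is then replaced by a sequence of finite trees on these
intervals, and the trees are analyzed by a density increment argument. The
inequality for $\cof$ takes a second pass through the construction. Here
all of these steps are replaced by Lemma~\ref{walsh} and
Theorem~\ref{key}, which use only compactness and Bessel's inequality, and
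which give both inequalities at once.

Two ideas are taken from \cite{BS}: a function is coded by the set of
points vanishing on certain coordinates, and a short list of guesses for a
block of its values is diagonalized. The closest later results known to us
are Pawlikowski's characterizations of strong measure zero and of
Rothberger's property by unions of closed null sets \cite{Pa1,Pa2}, and the
computability-theoretic counterpart due to Greenberg and Miller \cite{GM}.
Theorem~\ref{key} is close to these in content, and we claim novelty only
for its proof, as we have not seen Walsh coefficients used for this purpose.
The analytic devices in Lemma~\ref{walsh}, a Riesz product and a sum of
indicators of small open sets, are classical. Lemmas~\ref{easy},
\ref{bound} and \ref{fsigma} are known, and their short proofs are included
so that no fact about these invariants of $\E$ has to be quoted.

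For $f,g\in\omega^\omega$ we write $f=^\infty g$ if $f(n)=g(n)$ for
infinitely many $n$, and $f\le^\star g$ if $f(n)\le g(n)$ for all but
finitely many $n$. The least sizes of a $\le^\star$-unbounded and of a
$\le^\star$-cofinal family are $\mathfrak b$ and $\mathfrak d$. For a
countably infinite set $T$, the coin tossing measure on $2^T$ is denoted by
$\mu$. A bijection between $T$ and $\omega$ identifies $2^T$ with
$2^\omega$, preserving topology and measure.

We quote two textbook theorems on category, both of which are also quoted
in \cite{BS}. Neither involves measure. Proofs can be found in
\cite[Chapter 2]{BJ} and \cite[Section 5]{Bl}.

\begin{theorem}[Miller \cite{Mi}, Truss, Fremlin]\label{category}
\[
\add(\M)=\min\{\mathfrak b,\cov(\M)\},\qquad
\cof(\M)=\max\{\mathfrak d,\unif(\M)\}.
\]
\end{theorem}

\begin{theorem}[Bartoszy\'nski \cite{Ba}]\label{equal}
\
\begin{enumerate}
\item $\cov(\M)=\min\{|F| : F\subseteq\omega^\omega,\
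  \neg\exists g\in\omega^\omega\ \forall f\in F\ f=^\infty g\}$,
\item $\unif(\M)=\min\{|G| : G\subseteq\omega^\omega,\
  \forall f\in\omega^\omega\ \exists g\in G\ f=^\infty g\}$.
\end{enumerate}
\end{theorem}

\section{Combinatorics}

Fix a countably infinite set $T$. In this section $a$ and $b$ range over
finite subsets of $T$. For $B\subseteq T$ let
\[
Z_B=\{x\in2^T : \forall s\in B\ \ x(s)=0\}.
\]
This set is closed, and it is null when $B$ is infinite.

The Walsh functions $w_a(x)=\prod_{s\in a}(-1)^{x(s)}$ are orthonormal in
$L^2(\mu)$, because $w_aw_b=w_{a\triangle b}$ and $\int w_a\,d\mu=0$ for
$a\neq\emptyset$. Multiplying out the product below gives
\begin{equation}\label{riesz}
\sum_{a\subseteq b}w_a(x)=\prod_{s\in b}\bigl(1+(-1)^{x(s)}\bigr)
=\frac{\one_{Z_b}(x)}{\mu(Z_b)} .
\end{equation}

\begin{lemma}\label{walsh}
For every null set $H\subseteq2^T$ there are real numbers $c_a$ such that
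$\sum_a c_a^2\le1$ and, for all $B\subseteq T$,
\[
Z_B\subseteq H\ \Longrightarrow\ \sum_{a\subseteq B}|c_a|=\infty .
\]
\end{lemma}

\begin{proof}
For $k\ge1$ choose an open set $U_k\supseteq H$ with $\mu(U_k)\le4^{-k}$.
Put
\[
u=\sum_{k\ge1}\one_{U_k},\qquad c_a=\int u\,w_a\,d\mu .
\]
We have $\|u\|_2\le\sum_{k\ge1}2^{-k}=1$, so $\sum_ac_a^2\le1$ by Bessel's
inequality.

Assume $Z_B\subseteq H$ and fix $k\ge1$. The compact sets $Z_b$, for finite
$b\subseteq B$, form a downward directed family with intersection $Z_B$.
Hence one of them is contained in the open set $U_1\cap\dots\cap U_k$. On
this $Z_b$ we have $u\ge k$, so by (\ref{riesz}),
\[
\sum_{a\subseteq b}c_a=\frac1{\mu(Z_b)}\int_{Z_b}u\,d\mu\ \ge\ k .
\]
As $k$ was arbitrary, the lemma follows.
\end{proof}

Now take $T=\omega^{<\omega}$ and identify $2^T$ with $2^\omega$. To each
$f\in\omega^\omega$ we attach the closed null set
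\[
C_f=Z_{B_f},\qquad\text{where } B_f=\{f\rest 9^n : n\in\omega\}.
\]

\begin{theorem}\label{key}
For every null set $H$ there is $g_H\in\omega^\omega$ such that, for all
$f\in\omega^\omega$,
\[
C_f\subseteq H\ \Longrightarrow\ f=^\infty g_H .
\]
\end{theorem}

\begin{proof}
Take the numbers $c_a$ from Lemma~\ref{walsh} and let
\[
L_n=\{a : |c_a|\ge3^{-n}\}.
\]
These families increase with $n$, and $|L_n|\le9^n$ since
$\sum_ac_a^2\le1$. List the members of $L_0$, then those of
$L_1\setminus L_0$, and so on. This gives a finite or infinite list
$a_0,a_1,\dots$ in which every member of $L_n$ has index below $9^n$. If
$a_j$ is defined and contains a sequence of length greater than $j$, pick
one such sequence $s$ and put $g_H(j)=s(j)$. Otherwise put $g_H(j)=0$.

Assume $C_f\subseteq H$. Let $P_n$ be the family of finite subsets of $B_f$
whose longest member is $f\rest9^n$. The families $P_n$ partition the
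nonempty finite subsets of $B_f$, and $|P_n|=2^n$. Whenever
$P_n\cap L_n=\emptyset$ we have
\[
\sum_{a\in P_n}|c_a|\le(2/3)^n .
\]
Since $\sum_{a\subseteq B_f}|c_a|=\infty$, there are infinitely many $n$
with $P_n\cap L_n\ne\emptyset$.

For such an $n$ choose $j<9^n$ with $a_j\in P_n$. Then $a_j$ contains a
sequence of length $9^n>j$, and all members of $a_j$ are initial segments
of $f$. Therefore $g_H(j)=f(j)$. Different $n$ give different $j$, because
the $P_n$ are disjoint.
\end{proof}

In the opposite direction we have the easy fact behind Miller's
inequalities $\cov(\M)\le\add(\E,\N)$ and $\cof(\E,\N)\le\unif(\M)$.

\begin{lemma}[Miller \cite{Mi}]\label{easy}
There are functions $f_E\in\omega^\omega$, for $E\in\E$, and null sets
$H_g$, for $g\in\omega^\omega$, such that $f_E=^\infty g$ implies
$E\subseteq H_g$.
\end{lemma}

\begin{proof}
Let $\langle V^n_i : i\in\omega\rangle$ enumerate the clopen sets of
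measure at most $2^{-n}$. The set
$H_g=\{x : \exists^\infty n\ x\in V^n_{g(n)}\}$ is null by the
Borel--Cantelli lemma. Cover $E$ by closed null sets
$K_0\subseteq K_1\subseteq\cdots$, and use compactness to choose $f_E(n)$
with $K_n\subseteq V^n_{f_E(n)}$. Each point of $E$ lies in $V^n_{f_E(n)}$
for almost all $n$, so it lies in $H_g$ if $f_E=^\infty g$.
\end{proof}

\section{Infinitely equal reals from closed measure zero sets}

Theorem~\ref{key} and Lemma~\ref{easy} say that the relations
$(\E,\N,\subseteq)$ and $(\omega^\omega,\omega^\omega,=^\infty)$ are Tukey
equivalent. It remains to read off the cardinals.

\begin{theorem}[Bartoszy\'nski, Shelah \cite{BS}]\label{main}
\
\begin{enumerate}
\item $\add(\E,\N)=\cov(\M)$,
\item $\cof(\E,\N)=\unif(\M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the descriptions of $\cov(\M)$ and $\unif(\M)$ in
Theorem~\ref{equal}.

(1) If $F\subseteq\omega^\omega$ and $|F|<\add(\E,\N)$, then
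$H=\bigcup_{f\in F}C_f$ is null, and $f=^\infty g_H$ for all $f\in F$ by
Theorem~\ref{key}. Thus $\add(\E,\N)\le\cov(\M)$.

If $\mathcal A\subseteq\E$ and $|\mathcal A|<\cov(\M)$, then some $g$
satisfies $f_E=^\infty g$ for all $E\in\mathcal A$, and
$\bigcup\mathcal A\subseteq H_g$ by Lemma~\ref{easy}. Thus
$\cov(\M)\le\add(\E,\N)$.

(2) Let $\mathcal B\subseteq\N$ witness $\cof(\E,\N)$. For every $f$ there
is $H\in\mathcal B$ with $C_f\subseteq H$, and then $f=^\infty g_H$. So the
family $\{g_H : H\in\mathcal B\}$ shows that $\unif(\M)\le\cof(\E,\N)$.

Let $G\subseteq\omega^\omega$ witness $\unif(\M)$. For every $E\in\E$ there
is $g\in G$ with $f_E=^\infty g$, and then $E\subseteq H_g$. So the family
$\{H_g : g\in G\}$ shows that $\cof(\E,\N)\le\unif(\M)$.
\end{proof}

Since $\cov(\M)\le\mathfrak d$ and $\mathfrak b\le\unif(\M)$, the bounds
$\add(\E,\N)\le\mathfrak d$ and $\cof(\E,\N)\ge\mathfrak b$, which are
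ingredients of the original proof, now come out as corollaries.

\section{Cardinals $\add(\E)$ and $\cof(\E)$}

Two standard lemmas lead from the pair $(\E,\N)$ to the ideal $\E$. In this
section $T=\omega$.

\begin{lemma}[Miller \cite{Mi}]\label{bound}
For every $E\in\E$ there is $h_E\in\omega^\omega$ such that every strictly
increasing $f\in\omega^\omega$ with $Z_{\ran(f)}\subseteq E$ satisfies
$f\le^\star h_E$.
\end{lemma}

\begin{proof}
Cover $E$ by closed null sets $K_0\subseteq K_1\subseteq\cdots$. Choose
$0=m_0<m_1<\cdots$ and $t_n\in2^{[m_n,m_{n+1})}$ so that no member of $K_n$
extends $t_n$. This is possible because the points that agree with some
member of $K_n$ from $m_n$ on form a closed null set, whose complement is
open, nonempty and independent of the coordinates below $m_n$. Put
$h_E(n)=m_{2n}$.

If $\ran(f)$ misses infinitely many of the intervals $[m_n,m_{n+1})$, then
the point equal to $t_n$ on those intervals and to $0$ elsewhere belongs to
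$Z_{\ran(f)}\setminus E$. So if $Z_{\ran(f)}\subseteq E$, then $\ran(f)$
meets almost all of the intervals. For large $n$ it then has more than $n$
elements below $m_{2n}$, that is, $f(n)<h_E(n)$.
\end{proof}

The next lemma is a variant of \cite[Lemma 4.1]{BS}.

\begin{lemma}\label{fsigma}
For every null set $H$ there are sets $E_{H,h}\in\E$, for
$h\in\omega^\omega$, with the following property. If $E\subseteq H$ is an
$F_\sigma$ set, then there is $f\in\omega^\omega$ such that
$E\subseteq E_{H,h}$ whenever $f\le^\star h$.
\end{lemma}

\begin{proof}
Choose open sets $U_n\supseteq H$ with $\mu(U_n)\le2^{-n}$, and write $U_n$
as the union of clopen sets $U_{n,0}\subseteq U_{n,1}\subseteq\cdots$. Then
\[
E_{H,h}=\bigcup_{k\in\omega}\ \bigcap_{n\ge k}U_{n,h(n)}
\]
belongs to $\E$. Write $E$ as the union of closed sets
$K_0\subseteq K_1\subseteq\cdots$, and use compactness to choose $f(n)$
with $K_n\subseteq U_{n,f(n)}$. If $f\le^\star h$, then each point of $E$
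lies in $U_{n,h(n)}$ for almost all $n$.
\end{proof}

\begin{theorem}[Bartoszy\'nski, Shelah \cite{BS}]
\
\begin{enumerate}
\item $\add(\E)=\add(\M)$,
\item $\cof(\E)=\cof(\M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{category} and \ref{main} it suffices to show that
\[
\add(\E)=\min\{\mathfrak b,\add(\E,\N)\},\qquad
\cof(\E)=\max\{\mathfrak d,\cof(\E,\N)\}.
\]

(1) We have $\add(\E)\le\add(\E,\N)$ because $\E\subseteq\N$. If $F$ is an
unbounded family of strictly increasing functions, then
$\bigcup_{f\in F}Z_{\ran(f)}\notin\E$ by Lemma~\ref{bound}. Hence
$\add(\E)\le\mathfrak b$.

Conversely, let $\mathcal A\subseteq\E$ have size less than both
$\mathfrak b$ and $\add(\E,\N)$. Enlarging its members, we may take them to
be $F_\sigma$. The set $H=\bigcup\mathcal A$ is null, and a single $h$
dominates the functions that Lemma~\ref{fsigma} assigns to the members of
$\mathcal A$. So $H\subseteq E_{H,h}\in\E$.

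(2) We have $\cof(\E)\ge\cof(\E,\N)$ because $\E\subseteq\N$. If
$\mathcal B$ is cofinal in $\E$, then $\{h_E : E\in\mathcal B\}$ is
dominating by Lemma~\ref{bound}. Hence $\cof(\E)\ge\mathfrak d$.

Conversely, let $\mathcal B\subseteq\N$ witness $\cof(\E,\N)$, and let $D$
be a dominating family of size $\mathfrak d$. Every member of $\E$ is
contained in a null $F_\sigma$ set, which in turn is contained in some
$H\in\mathcal B$. By Lemma~\ref{fsigma}, the family
$\{E_{H,h} : H\in\mathcal B,\ h\in D\}$ is therefore cofinal in $\E$. Its
size is at most $\max\{\mathfrak d,\cof(\E,\N)\}$.
\end{proof}

\end{document}
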